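\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\by{\mathbf{y}}
\def\bn{\mathbf{n}}
\def\wn{\widetilde\nabla}
\def\wD{\widetilde\Delta}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\ol{\overline}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\gsch{g_{\mathrm{Sch}}}

\begin{document}

\title[A short construction of CMC surfaces near null infinity]{A short construction of spacelike CMC surfaces near Schwarzschild null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tam proved that every smooth cut of the future null infinity of the Schwarzschild spacetime bounds, near infinity, a spacelike graph with any prescribed constant mean curvature $H_0>0$, and he gave the expansion of the graph up to an error $O(r^{-3})$. We give a short proof of this theorem. The error, multiplied by $r^3$, is taken as the unknown and is found by the contraction mapping principle. From elliptic theory we use only the maximum principle and the Schauder theory of linear equations. The graph we obtain is $C^2$ up to null infinity.
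\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

By a theorem of Treibergs \cite{Treibergs}, every $C^2$ cut of the future null infinity of the Minkowski spacetime bounds an entire spacelike hypersurface with any given positive constant mean curvature (CMC). In \cite{Tam}, Tam obtained a counterpart of this result near the future null infinity of the Schwarzschild spacetime. The purpose of this note is to give a simpler proof of his theorem.

Fix $m>0$ and let $\sigma$ be the round metric of $\mS^2$. In the region $r>2m$ the Schwarzschild metric is
\begin{equation*}
\gsch=-h\,dt^2+h^{-1}dr^2+r^2\sigma,\qquad h=1-\frac{2m}r .
\end{equation*}
Put $r_*=r+2m\log(\frac r{2m}-1)$. We write $\wn$, $\wD$ and $\la\,,\ra$ for the gradient, Laplacian and inner product of $(\mS^2,\sigma)$. As in \cite{Tam}, the mean curvature of a spacelike hypersurface is one third of the divergence of its future pointing unit normal.

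\begin{thm}[Tam \cite{Tam}]\label{t-main}
Given $f\in C^\infty(\mS^2)$ and a constant $H_0>0$, set
\begin{equation}\label{e-phi-psi}
\phi=\frac12\left(H_0^{-2}+|\wn f|^2\right),\qquad
\psi=\frac12\left(H_0^{-2}\wD f+\la\wn|\wn f|^2,\wn f\ra\right).
\end{equation}
Then there are $r_0>2m$, $C>0$ and a smooth function $u$ on $\mS^2\times(r_0,\infty)$ such that the graph $t=u(\by,r)$ is spacelike, has constant mean curvature $H_0$, and satisfies
\begin{equation}\label{e-expansion}
\left|u(\by,r)-r_*-\left(f(\by)+r^{-1}\phi(\by)+\frac12r^{-2}\psi(\by)\right)\right|\le Cr^{-3}
\end{equation}
for all $\by\in\mS^2$ and $r>r_0$. In particular $u(\by,r)-r_*\to f(\by)$ as $r\to\infty$.
\end{thm}

Before \cite{Tam}, Stumbles \cite{Stumbles} had treated nearly constant $f$ in spacetimes close to the Minkowski spacetime, and Andersson and Iriondo \cite{AI} had constructed complete CMC surfaces with constant $f$ in asymptotically Schwarzschild spacetimes. The coefficients \eqref{e-phi-psi} were found by Li, Shi and Tam \cite{LST}.

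The only earlier proof of Theorem \ref{t-main} that we know is the one in \cite{Tam}. It builds a foliation adapted to $f$, and bounds its lapse, two derivatives of its unit normal, and the mean curvature vectors of its cross sections. It then constructs barriers and solves Dirichlet problems on large annuli by a theorem of Gerhardt \cite{Gerhardt}. The passage to the limit rests on the gradient estimate of Bartnik \cite{Bartnik} and on H\"older estimates for quasilinear equations.

We need none of these steps. The main idea is to put $s=r^{-1}$, write the error in \eqref{e-expansion} as $s^3\zeta$, and solve for $\zeta$. The CMC equation becomes
\begin{equation*}
\cP\zeta=c+s\,R(x,\zeta,sD\zeta,s^2D^2\zeta),
\end{equation*}
where $x=(\by,s)$, the functions $c(x)$ and $R$ are smooth, and $\cP$ is linear and elliptic for $s>0$ with zeroth order coefficient $-3$. This sign makes $\cP$ invertible on bounded functions. The nonlinear term carries a factor $s$, so it is small near infinity, however large $f$ may be. Hence $\zeta$ is the fixed point of a contraction. The norm we use controls two derivatives, so the graph is automatically spacelike and no gradient estimate is required. For the same reason we get the following, which sharpens the Lipschitz bound in \cite[Corollary 1.1]{Tam}.

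\begin{cor}\label{c-intro}
The function $u$ in Theorem \ref{t-main} can be chosen so that $u-r_*$, as a function of $(\by,s)$, extends to a $C^2$ function on $\mS^2\times[0,s_0]$ for some $s_0>0$. In particular it is uniformly Lipschitz there.
\end{cor}

The tools are familiar from other problems. Passing to a renormalized unknown which solves a degenerate equation is the Fuchsian reduction used by Kichenassamy \cite{Kichenassamy} for boundary blow-up. Lemma \ref{l-linear} is a simple case of the linear theory of Graham and Lee \cite{GL}; see also the survey \cite{HX}. Correcting an approximate solution by a fixed point argument in a weighted space is also a standard method; see for instance Caffarelli, Hardt and Simon \cite{CHS}. Our contribution is the observation, Lemma \ref{l-reduction}, that Theorem \ref{t-main} reduces to these tools after a short computation. No result of the papers just mentioned is used in the proof. We quote only three facts on linear equations from \cite{GT}, which are stated in \S\ref{s-linear}.

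In \S\ref{s-prelim} we derive the equation for $\zeta$, and in \S\ref{s-linear} we invert $\cP$. Theorem \ref{t-main} is proved in \S\ref{s-cmc}, and Corollary \ref{c-intro} in \S\ref{s-reg}.

\section{Future null infinity and the mean curvature equation}\label{s-prelim}

\subsection{Graphs in null coordinates}
Let $v=t-r_*$ and $s=r^{-1}$. Then $h=1-2ms$, the vector $\p_v=\p_t$ is future pointing, and the future null infinity $\cI^+$ is $\{s=0\}$. We have
\begin{equation}\label{e-metric}
\begin{split}
\gsch&=s^{-2}\left(\sigma+2\,dv\,ds-s^2h\,dv^2\right),\\
\gsch^{-1}&=s^2\left(\sigma^{-1}+2\,\p_v\p_s+s^2h\,\p_s^2\right),
\end{split}
\end{equation}
and the volume element is $s^{-4}\,d\mu_\sigma\,ds\,dv$. The graph $t=u$ is the graph $v=w(\by,s)$ of $w=u-r_*$. The next lemma is \cite[Lemma 2.2]{LST} in divergence form.

\begin{lma}\label{l-H}
The graph of a $C^2$ function $w$ is spacelike if and only if
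\begin{equation*}
L:=2w_s-s^2hw_s^2-|\wn w|^2>0.
\end{equation*}
In that case, with $\lambda=L^{-1/2}$, its mean curvature $H$ is given by
\begin{equation}\label{e-H}
3H=(3-s\p_s)\left(\lambda-s^2h\lambda w_s\right)+s\la\wn\lambda,\wn w\ra+s\lambda\wD w,
\end{equation}
and this is a quasilinear elliptic equation for $w$ on $0<s<\frac1{2m}$.
\end{lma}

\begin{proof}
Let $W=(1-s^2hw_s)\p_s-\wn w$. By \eqref{e-metric}, the gradient of $v-w$ is $s^2(W-w_s\p_v)$, and its squared length is $-s^2L$. This gives the first assertion. If $L>0$, then $\bn=s\lambda(w_s\p_v-W)$ is a unit normal field of the level sets of $v-w$. It is future pointing because $\gsch(\bn,\p_v)=-\lambda/s<0$. Its components do not depend on $v$, so
\begin{equation*}
3H=\operatorname{div}\bn=s^4\left[\operatorname{div}_\sigma\big(s^{-3}\lambda\wn w\big)-\p_s\big(s^{-3}\lambda(1-s^2hw_s)\big)\right].
\end{equation*}
This is \eqref{e-H}. Its principal part is that of $s\lambda(s^2h\,\p_s^2+\wD)+s\lambda^3W^2$, which is elliptic.
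\end{proof}

\subsection{The equation for the error}
We look for $w$ in the form
\begin{equation}\label{e-w}
w=f+s\phi+\frac12s^2\psi+s^3\zeta .
\end{equation}
To have global coordinates, we identify $(\by,s)$, for $0\le s<\frac12$, with the point $x=\sqrt{1-2s}\,\by$ of the closed unit ball $\ol B\subset\R^3$. Thus
\begin{equation*}
s=\frac12(1-|x|^2),
\end{equation*}
and $s=0$ on $\p B$. Let $D=(\p_1,\p_2,\p_3)$ denote differentiation in $x$, and put
\begin{equation*}
J\zeta=(\zeta,\ sD\zeta,\ s^2D^2\zeta)\in\R^{13}.
\end{equation*}

\vskip .2cm

{\it Notation}: The letter $c$ denotes a smooth function of $x\in\ol B$ near $\p B$. The letter $R$ denotes an expression $R(x,J\zeta(x))$, where $R(x,p)$ is smooth on a neighborhood of $\p B\times\R^{13}$ in $\ol B\times\R^{13}$. We write $R_1$ if the expression does not involve $s^2D^2\zeta$. The functions $c(x)$ and $R(x,p)$ depend only on $f,H_0,m$, and may change from one occurrence to the next. Identities containing them are understood to hold wherever $(x,J\zeta(x))$ lies in a fixed neighborhood of $\p B\times\R^{13}$. Finally,
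\begin{equation*}
A\equiv A'\quad\text{means}\quad A-A'=s^2(c+sR).
\end{equation*}

\vskip .2cm

Let $Z$ be a vector field which is smooth near and up to $\p B$. Since $s\p_j(s\p_i\zeta)=s^2\p_i\p_j\zeta+(\p_js)\,s\p_i\zeta$, the chain rule gives
\begin{equation}\label{e-rule}
sZ\zeta=R_1,\qquad sZ(R_1)=R,\qquad sZ\big(s^2(c+sR_1)\big)\equiv0 .
\end{equation}
This applies to $\p_s$ and to the three components of $\wn$, where we view $\mS^2$ as a subset of $\R^3$. Also $s^2\wD\zeta=R$. Define
\begin{equation}\label{e-P}
Y=s(\p_s-\wn f),\qquad \cP=(Y-1)(Y+3)+H_0^{-2}s^2\wD ,
\end{equation}
where the vector field $\wn f$ acts on functions as a derivation.

\begin{lma}\label{l-reduction}
There are functions $c(x)$ and $R(x,p)$ as above with the following property. For every $M>0$ there is $\delta\in(0,\frac1{2m})$ such that, if $\zeta\in C^2(B)$ and $|J\zeta|\le M$, then the graph of \eqref{e-w} over $\{0<s<\delta\}$ is spacelike and
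\begin{equation}\label{e-reduced}
3(H-H_0)=H_0^3s^2\big(\cP\zeta-c-sR(x,J\zeta)\big).
\end{equation}
\end{lma}

\begin{proof}
From \eqref{e-w},
\begin{equation*}
w_s=\phi+s\psi+s^2(3\zeta+s\zeta_s),\qquad
\wn w=\wn f+s\wn\phi+s^2\left(\tfrac12\wn\psi+s\wn\zeta\right).
\end{equation*}
The definitions \eqref{e-phi-psi} say that $2\phi-|\wn f|^2=H_0^{-2}$ and $2\psi-2\la\wn f,\wn\phi\ra=H_0^{-2}\wD f$. Hence
\begin{equation*}
L=H_0^{-2}(1+s\wD f)+2s^2(Y+3)\zeta+s^2(c+sR_1).
\end{equation*}
So $q=H_0^2L-1$ has the form $s\wD f+s^2R_1$. In particular $L>0$ on a neighborhood of $\p B\times\R^{13}$. Write $(1+q)^{-1/2}=1-\frac12q+\frac38q^2+q^3k(q)$, with $k$ smooth on $q>-1$. The last two terms have the form $s^2(c+sR_1)$, and so
\begin{equation}\label{e-lambda}
\lambda=H_0-\tfrac12H_0s\wD f-H_0^3s^2(Y+3)\zeta+s^2(c+sR_1).
\end{equation}

By \eqref{e-rule} and \eqref{e-lambda}, the terms of \eqref{e-H} satisfy:
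\begin{enumerate}
\item[(i)] $(3-s\p_s)(s^2h\lambda w_s)\equiv0$, because $h\lambda w_s=H_0\phi+sR_1$;
\item[(ii)] $s\la\wn\lambda,\wn w\ra\equiv s\la\wn\lambda,\wn f\ra$, because $s\wn\lambda=s^2R$ and $\wn w-\wn f=sR_1$ componentwise;
\item[(iii)] $s\lambda\wD w\equiv H_0(s\wD f+s^4\wD\zeta)$, because $\lambda=H_0+sc+s^2R_1$ and $\wD w=\wD f+s(c+s^2\wD\zeta)$.
\end{enumerate}
Therefore
\begin{equation*}
3H\equiv(3-Y)\lambda+H_0s\wD f+H_0s^4\wD\zeta .
\end{equation*}
Now $Y(s^ja)=s^j(Y+j)a$ for any function $a$, and $sY\wD f\equiv0$. So \eqref{e-rule} and \eqref{e-lambda} give
\begin{equation*}
(3-Y)\lambda\equiv3H_0-H_0s\wD f+H_0^3s^2(Y-1)(Y+3)\zeta .
\end{equation*}
The terms $H_0s\wD f$ cancel, and we obtain $3H\equiv3H_0+H_0^3s^2\cP\zeta$. This is \eqref{e-reduced}. By compactness, any neighborhood of $\p B\times\R^{13}$ contains $\{s\le\delta,\ |p|\le M\}$ for small $\delta$, and the lemma follows.
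\end{proof}

\section{Estimates on the linear operator}\label{s-linear}

Let $X=\p_s-\wn f$. Then $\cP=s^2(X^2+H_0^{-2}\wD)+3sX-3$. Since $X$ is transverse to the spheres $s=$ constant, $X^2+H_0^{-2}\wD$ is elliptic up to $\p B$. Thus, with summation over repeated indices,
\begin{equation}\label{e-P-form}
\cP=s^2a^{ij}\p_i\p_j+s\,b^i\p_i-3,
\end{equation}
where $a^{ij},b^i$ are smooth and $(a^{ij})$ is positive definite on $\ol B\setminus\{0\}$. Using a cutoff function, we replace $a^{ij}$ by $\delta^{ij}$ and $b^i$ by $0$ near the origin, without changing $\cP$ on $\{s\le\frac14\}$. From now on \eqref{e-P-form} holds on all of $B$, with $a^{ij},b^i$ smooth and $(a^{ij})$ positive definite on $\ol B$.

We use the following facts from \cite{GT}. Let $\Omega$ be a ball, and let $E$ be a uniformly elliptic linear second order operator with coefficients in $C^{0,1/2}(\ol\Omega)$. Let $F\in C^{0,1/2}(\ol\Omega)$.
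\begin{enumerate}
\item[(S1)] If the zeroth order coefficient of $E$ is nonpositive, then $E\zeta=F$ has a solution $\zeta\in C^{2,1/2}(\ol\Omega)$ with $\zeta=0$ on $\p\Omega$ \cite[Theorem 6.14]{GT}.
\item[(S2)] If $\zeta\in C^{2,1/2}(\ol\Omega)$ solves $E\zeta=F$ and $\Omega'\Subset\Omega$ is a ball, then
$$|\zeta|_{C^{2,1/2}(\Omega')}\le C\big(\sup\nolimits_\Omega|\zeta|+|F|_{C^{0,1/2}(\Omega)}\big).$$
Here $C$ depends only on the two balls, the ellipticity constant and the $C^{0,1/2}$ norms of the coefficients \cite[Corollary 6.3]{GT}.
\item[(S3)] If $F$ and the coefficients are in $C^{k,1/2}(\Omega)$, then every $C^2$ solution is in $C^{k+2,1/2}_{\rm loc}(\Omega)$ \cite[Theorem 6.17]{GT}.
\end{enumerate}

For a scalar or vector valued function $F$ on $B$, define
\begin{equation*}
\|F\|=\sup_B|F|+\sup_{x\ne x'}\ \min\{s(x),s(x')\}^{1/2}\,\frac{|F(x)-F(x')|}{|x-x'|^{1/2}} .
\end{equation*}
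The functions $\zeta\in C^2(B)$ with $\|J\zeta\|<\infty$ form a Banach space with norm $\|J\zeta\|$. We need three elementary properties.
\begin{enumerate}
\item[(N1)] $\|F\cdot G\|\le\|F\|\,\|G\|$.
\item[(N2)] If $\Phi$ is smooth on $\ol B\times\{|p|\le M\}$ and $\|F\|\le M$, then $\|\Phi(x,F)\|\le C(\Phi,M)$.
\item[(N3)] If $|F|+s|DF|\le A$ on $B$, then $\|F\|\le3A$.
\end{enumerate}
The first is immediate, and the second holds because $\Phi$ is Lipschitz. For the third, $s$ is concave, so $s\ge\mu:=\min\{s(x),s(x')\}$ on the segment from $x$ to $x'$. Hence $|F(x)-F(x')|\le A\min\{2,|x-x'|/\mu\}\le A(2|x-x'|/\mu)^{1/2}$.

\begin{lma}\label{l-linear}
If $\|F\|<\infty$, then $\cP\zeta=F$ has exactly one bounded solution $\zeta=\cP^{-1}F\in C^2(B)$. Moreover $\|J\zeta\|\le C_0\|F\|$, where $C_0$ depends only on $\cP$.
\end{lma}

\begin{proof}
(i) {\it Existence.} For $\rho<1$, use (S1) to solve $\cP\zeta_\rho=F$ on $\{|x|<\rho\}$ with zero boundary values. Evaluating \eqref{e-P-form} at a positive maximum or a negative minimum gives $|\zeta_\rho|\le\frac13\sup|F|$. By (S2), along some sequence $\rho\to1$ the $\zeta_\rho$ converge in $C^2_{\rm loc}(B)$ to a solution $\zeta\in C^{2,1/2}_{\rm loc}(B)$ with $|\zeta|\le\frac13\sup|F|$.

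(ii) {\it The estimate.} Fix $x_0\in B$, let $d=s(x_0)$, and write $x=x_0+d\,z$. Since $|Ds|\le1$ on $\ol B$, the ball $|z|\le\frac12$ lies in $B$, and $\frac12\le s/d\le\frac32$ on it. In the variable $z$,
\begin{equation*}
\cP=(s/d)^2a^{ij}\p_{z^i}\p_{z^j}+(s/d)\,b^i\p_{z^i}-3 .
\end{equation*}
On $|z|\le\frac12$ the ellipticity constant and the $C^1$ norms of these coefficients are controlled independently of $x_0$, and the $C^{0,1/2}$ norm of $F$ is at most $2\|F\|$. By (S2),
$$J\zeta=\big(\zeta,\ (s/d)D_z\zeta,\ (s/d)^2D_z^2\zeta\big)$$
has $C^{0,1/2}$ norm at most $C\|F\|$ on $|z|\le\frac14$. This bounds $|J\zeta(x_0)|$, and it bounds the quotient in $\|J\zeta\|$ for the pairs $(x_0,x')$ with $|x'-x_0|\le d/4$. For the other pairs the quotient is at most $4\sup|J\zeta|$.

(iii) {\it Uniqueness.} By \eqref{e-P-form}, $\cP(-\log s)\le C+3\log s\le C$. So for a large constant $A$, the function $V=A-\log s$ is positive and $\cP V\le0$. Let $\zeta$ be bounded with $\cP\zeta=0$, and let $\e>0$. The functions $\pm\zeta-\e V$ tend to $-\infty$ at $\p B$ and satisfy $\cP(\pm\zeta-\e V)\ge0$, so they have no positive maximum. Thus $|\zeta|\le\e V$ for every $\e$, and $\zeta=0$.
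\end{proof}

\section{Construction of the CMC graph}\label{s-cmc}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $c$ and $R$ be as in Lemma \ref{l-reduction}. Multiplying $c$ by a cutoff function equal to $1$ near $\p B$, we may assume that $c$ is smooth on $\ol B$. Put
$$M=C_0(\|c\|+1).$$
In the same way, we may assume that $R$ is smooth on $\ol B\times\{|p|\le M\}$. Fix $\delta$ as in Lemma \ref{l-reduction}, so small that $\cP$, $c$ and $R$ have not been changed on $\{s\le\delta\}$.

Let $\cK=\{\zeta\in C^2(B):\|J\zeta\|\le M\}$, which is a complete metric space. For $\zeta,\zeta'\in\cK$,
\begin{equation*}
R(x,J\zeta)-R(x,J\zeta')=\int_0^1R_p\big(x,\theta J\zeta+(1-\theta)J\zeta'\big)\,d\theta\cdot J(\zeta-\zeta').
\end{equation*}
So by (N1) and (N2) there is $C_1$ such that
\begin{equation}\label{e-R}
\|R(x,J\zeta)\|\le C_1,\qquad \|R(x,J\zeta)-R(x,J\zeta')\|\le C_1\|J(\zeta-\zeta')\| .
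\end{equation}
Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and let $s_\e=s\chi(s/\e)$. By (N3), $\|s_\e\|\le C_2\e$, where $C_2$ depends only on $\chi$. Define
\begin{equation*}
T\zeta=\cP^{-1}\big(c+s_\e R(x,J\zeta)\big),\qquad\zeta\in\cK .
\end{equation*}
By Lemma \ref{l-linear}, (N1) and \eqref{e-R},
\begin{equation*}
\|J(T\zeta)\|\le C_0(\|c\|+C_1C_2\e),\qquad
\|J(T\zeta-T\zeta')\|\le C_0C_1C_2\,\e\,\|J(\zeta-\zeta')\| .
\end{equation*}
The constants do not depend on $\e$. Hence for some $\e\in(0,\delta)$, the map $T$ is a contraction of $\cK$ into itself. Let $\zeta$ be its fixed point.

On $\{0<s<\e\}$ we have $s_\e=s$, so $\cP\zeta=c+sR(x,J\zeta)$ there. By Lemma \ref{l-reduction}, the graph of the function $w$ in \eqref{e-w} is spacelike over this set and has $H=H_0$. Since $w\in C^{2,1/2}_{\rm loc}$ solves the quasilinear elliptic equation \eqref{e-H}, repeated use of (S3) shows that $w$ is smooth. Let $r_0=\e^{-1}$ and $u=r_*+w$. Then $|\zeta|\le M$ is exactly \eqref{e-expansion}, with $C=M$.
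\end{proof}

\begin{rem}
By \eqref{e-P}, $\cP s^k=(k-1)(k+3)s^k$ near $\p B$. The roots $k=-3$ and $k=1$ correspond to the terms of order $s^0$ and $s^4$ in $w$, which are the free data in \cite[Theorem 3.1]{LST}. The maximum principle applies because the order $s^3$ of the error lies strictly between them. The same sign underlies the barriers in \cite[Lemma 4.1]{Tam}.
\end{rem}

\section{Regularity at null infinity}\label{s-reg}

\begin{proof}[Proof of Corollary \ref{c-intro}]
Let $\zeta$ and $\e$ be as in \S\ref{s-cmc}. Since $|J\zeta|\le M$, we have
$$|D^k(s^3\zeta)|\le Cs^{3-k},\qquad k=0,1,2 .$$
So $s^3\zeta$ and its derivatives of order at most two tend to zero uniformly at $\p B$, and $s^3\zeta$ extends to a $C^2$ function on $\ol B$. The other terms in \eqref{e-w} are smooth up to $s=0$. Hence $w=u-r_*$ is $C^2$ on $\mS^2\times[0,s_0]$ for every $s_0<\e$.
\end{proof}

\begin{thebibliography}{99}

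\bibitem{AI} L. Andersson and M. S. Iriondo, {\it Existence of constant mean curvature hypersurfaces in asymptotically flat spacetimes}, Ann. Global Anal. Geom. {\bf 17} (1999), 503--538.

\bibitem{Bartnik} R. Bartnik, {\it Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. {\bf 94} (1984), 155--175.

\bibitem{CHS} L. Caffarelli, R. Hardt and L. Simon, {\it Minimal surfaces with isolated singularities}, Manuscripta Math. {\bf 48} (1984), 1--18.

\bibitem{Gerhardt} C. Gerhardt, {\it $H$-surfaces in Lorentzian manifolds}, Comm. Math. Phys. {\bf 89} (1983), 523--553.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GL} C. R. Graham and J. M. Lee, {\it Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. {\bf 87} (1991), 186--225.

\bibitem{HX} Q. Han and J. Xie, {\it Optimal boundary regularity for uniformly degenerate elliptic equations}, arXiv:2411.16418.

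\bibitem{Kichenassamy} S. Kichenassamy, {\it Boundary blow-up and degenerate equations}, J. Funct. Anal. {\bf 215} (2004), 271--289.

\bibitem{LST} C. Li, Y. Shi and L.-F. Tam, {\it Boundary behaviors of spacelike constant mean curvature surfaces in Schwarzschild spacetime}, arXiv:2202.00926.

\bibitem{Stumbles} S. M. Stumbles, {\it Hypersurfaces of constant mean extrinsic curvature}, Ann. Physics {\bf 133} (1981), 28--56.

\bibitem{Tam} L.-F. Tam, {\it Spacelike CMC surfaces near null infinity of the Schwarzschild spacetime}, arXiv:2306.03353.

\bibitem{Treibergs} A. E. Treibergs, {\it Entire spacelike hypersurfaces of constant mean curvature in Minkowski space}, Invent. Math. {\bf 66} (1982), 39--56.

\end{thebibliography}

\end{document}
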